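\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\hyp}[1]{$(\mathcal H#1)$}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\textbf{\Large Exact simulation of hypoelliptic diffusions and\\[1mm]
stochastic volatility models in finite expected time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Stochastic volatility models lead to equations with a singular diffusion matrix: the volatility may vanish, and the time integrals which determine the law of the asset carry no noise of their own. We show that such equations can be simulated without any discretization error. We obtain
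\begin{itemize}
\item[-] a rejection scheme which samples exactly a smooth diffusion satisfying H\"ormander's condition, in any dimension, at a cost with a finite moment of any prescribed order. It uses only values of the coefficients, allows them to be unbounded, and extends to bridges;
\item[-] a converse: for analytic coefficients with bounded derivatives, and away from stationary points, H\"ormander's condition is necessary for the existence of an exact sampler which tolerates small perturbations of the equation.
\end{itemize}
In particular, the Hull \& White, Scott, Stein \& Stein and quadratic Gaussian models can be simulated exactly for every correlation. The results are theoretical. Our constants grow quickly with the dimension, and we prove that a cost polynomial in the dimension is impossible when only a fixed number of derivatives is controlled.
\end{abstract}

\section*{Introduction}

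Numerical schemes for stochastic differential equations are usually compared through their order of convergence. The weak error of the Euler scheme was expanded in powers of the time step by Talay and Tubaro \cite{TT} and, for measurable test functions under a H\"ormander condition, by Bally and Talay \cite{BT}. A second line of research aims at removing the error altogether. The algorithm of Beskos and Roberts \cite{BR} applies to equations which can be reduced to a constant diffusion matrix and a gradient drift, a reduction that is rarely possible beyond dimension one. Blanchet and Zhang \cite{BZ} obtained the first generic exact sampler in higher dimension. It needs a positive, locally Lipschitz density, which they derive from uniform ellipticity, and its expected running time is infinite. Generic samplers with finite expected work, for diffusions and their bridges, were recently constructed in a query model by Blanchet, Jin and Liu \cite{BJL}; see also \cite{CCRZ} for exact simulation in connection with log-concave sampling. The unbiased methods of Rhee and Glynn \cite{RG} and of Chen, Frikha and Li \cite{CFL} solve a different problem, since they produce signed estimates of an expectation and not samples. To our knowledge, it has remained open whether H\"ormander's condition is enough for exact simulation at finite expected cost.

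Stochastic volatility shows why the degenerate case matters. Consider
\begin{equation}\label{SV}
\left\{\begin{array}{rcl}
dS_t&=&rS_t\,dt+f(Y_t)S_t\big(\rho\, dW_t+\sqrt{1-\rho^2}\,dB_t\big),\\[1mm]
dY_t&=&(\mu-\kappa Y_t)\,dt+\nu\, dW_t,
\end{array}\right.
\end{equation}
with independent Brownian motions $W$ and $B$, $\rho\in[-1,1]$ and $\nu>0$. This form contains all the examples of Jourdain and Sbai \cite{JS}:
\begin{itemize}
\item the Hull \& White model ($f(y)=e^y$, $\kappa=0$) and Scott's model ($f(y)=\sigma_0e^y$),
\item the Stein \& Stein model ($f(y)=y$),
\item the quadratic Gaussian model ($f(y)=y^2$).
\end{itemize}
Let $F$ be a primitive of $f/\nu$ and $h(y)=r-\frac12f^2(y)-\rho\big(\frac{\mu-\kappa y}{\nu}f(y)+\frac\nu2f'(y)\big)$. The starting point of \cite{JS} is that $X=\log S$ satisfies
\begin{equation}\label{JSrep}
X_t=X_0+\rho\big(F(Y_t)-F(Y_0)\big)+m_t+\sqrt{1-\rho^2}\int_0^tf(Y_s)\,dB_s,\qquad m_t=\int_0^th(Y_s)\,ds.
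\end{equation}
Given $Y$, the last integral is Gaussian with variance $v_t=\int_0^tf^2(Y_s)\,ds$. By discretizing $m$ and $v$, Jourdain and Sbai approximate the law of the trajectory with order $1$ in the first two models, $1-\varepsilon$ in the quadratic Gaussian model, and $\frac34-\varepsilon$ (in $L^2$) in the Stein \& Stein model. An exact scheme would follow from exact samples of $(Y,m,v)$. But this triplet is driven by a single Brownian motion, so it is never elliptic. Neither is $(X,Y)$ when $f$ vanishes or $|\rho|=1$. The methods of \cite{BK,CSC,LW} for particular models invert numerically a transform which is special to each model.

We treat the general equation
\begin{equation}\label{SDE}
dZ^x_t=b(Z^x_t)\,dt+\sigma(Z^x_t)\,dW_t,\qquad Z^x_0=x\in\rr^d,
\end{equation}
where $W$ now has dimension $d'$. Our approach starts from the fact that rejection sampling uses the density only through the sign of one comparison. An approximation with guaranteed error $\varepsilon$ decides this sign with probability $1-O(\varepsilon)$. The expected cost is therefore finite if accuracy $\varepsilon$ can be guaranteed at cost $\varepsilon^{-\eta}$ with $\eta<1$. Monte Carlo approximations do not reach this threshold. We show that under H\"ormander's condition a deterministic approximation reaches every $\eta>0$. No lower bound on the density is needed. This is essential, because a hypoelliptic density may vanish on open sets which are not known in advance.

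The tools are classical. Rejection with successive refinements is Devroye's series method \cite{Dev}, which was combined with a numerically computed density in \cite{DFN}. We use the expansion of \cite{TT} with multi-step extrapolation \cite{Pag}, the B-splines of Schoenberg \cite{Sch}, and the estimates of Kusuoka and Stroock \cite{KS}. Deterministic high order approximations of marginal laws and of degenerate parabolic equations are studied in \cite{MRY,GK}, and localized Fourier estimates of densities in \cite{DM}. Our task is to make these tools work together, with a cost exponent independent of the order and with coefficients that need not be globally Lipschitz.

The first section contains the scheme, the main result (Theorem \ref{main}) and its application to \eqref{SV}. The second section proves the converse. The third discusses the cost, and in particular its dependence on the dimension.

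\subsubsection*{Notations}
We fix $T>0$ and write $P_t\varphi(x)=\ee[\varphi(Z^x_t)]$ and $\|\varphi\|_{C^k}=\max_{|\alpha|\le k}\|\partial^\alpha\varphi\|_\infty$. Let $V_1,\dots,V_{d'}$ be the columns of $\sigma$ and $V_0=b-\frac12\sum_j(DV_j)V_j$. Let $\mathcal V_1$ be the family $(V_1,\dots,V_{d'})$, and let $\mathcal V_{L+1}$ consist of $\mathcal V_L$ and of the brackets $[V_j,V]$ with $0\le j\le d'$, $V\in\mathcal V_L$. We set
\[
\Lambda_L(x)=1\wedge\min_{|u|=1}\sum_{V\in\mathcal V_L}\langle V(x),u\rangle^2 .
\]
H\"ormander's condition at $x$ means that $\Lambda_L(x)>0$ for some $L$.

The \emph{cost} counts one unit for each evaluation of $b$, $\sigma$, or of the weight $w$ introduced below and its gradient, for each uniform or Gaussian draw, and for each elementary operation on real numbers (arithmetic, comparison, integer part, exponential, logarithm, access to an array). The constant $C$ may change from line to line.

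\section{An exact scheme for hypoelliptic diffusions}

\subsection{General case}

Let $g(y)=c_d(1+|y|^2)^{-(d+1)/2}$ be the Cauchy density on $\rr^d$. It is the law of a standard Gaussian vector divided by an independent standard Gaussian variable. We use the series method in the following form.

\begin{lemma}\label{series}
Let $\gamma\ge1$, $c>0$ and $a>c\gamma$. Let $H\ge0$ be a function on $\rr^d$ with $I=\int H>0$. Let $H_n$, $n=1,2,4,\dots$, be functions which can be evaluated at cost at most $An^c$, where $A\ge1$, and such that
\[
H\le Bg,\qquad |H_n-H|\le Bn^{-a}g .
\]
Draw $\xi$ with density $g$ and an independent $U$ uniform on $[0,1]$. For $n=1,2,4,\dots$, compute $D_n=\frac{H_n(\xi)}{Bg(\xi)}-U$. Return $\xi$ if $D_n>n^{-a}$, start again with a new pair $(\xi,U)$ if $D_n<-n^{-a}$, and otherwise pass to $2n$.

This procedure stops almost surely and returns a variable with density $H/I$. The $L^\gamma$ norm of its cost is at most $CAB/I$, where $C$ depends only on $a,c,\gamma,d$.
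\end{lemma}

\begin{proof}
Let $D=\frac{H(\xi)}{Bg(\xi)}-U$. Since $|D_n-D|\le n^{-a}$, any decision agrees with the sign of $D$. If level $n$ gives no decision then $|D|\le2n^{-a}$, an event of probability at most $4n^{-a}$. Each trial therefore ends, and the procedure is ordinary rejection sampling with acceptance probability $I/B$. The $L^\gamma$ norm of the cost of one trial is at most $CA\sum_nn^{c-a/\gamma}\le CA$, the sum being over powers of two. The $i$-th trial takes place with probability $(1-I/B)^{i-1}$, independently of its own cost. We conclude by Minkowski's inequality, since $\sum_{i\ge1}(1-I/B)^{(i-1)/\gamma}\le\gamma B/I$.
\end{proof}

We now approximate the density of $Z^x_T$ in three stages. We fix integers $\ell,q\ge1$ and a smooth function $w$ with $w(z)\ge1\vee|z|$, which will measure the growth of the coefficients.

\medskip\noindent\emph{Truncation.} Let $\chi:\rr\to[0,1]$ be a fixed $C^\infty$ function, built from $t\mapsto e^{-1/t}$, which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $R\ge1$, set
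\begin{equation}\label{trunc}
\chi_R=\chi\Big(\frac w{3R}\Big),\qquad\theta_R=1-\chi\Big(\frac wR\Big),\qquad
b_R=\chi_Rb+\tfrac12\theta_R\nabla\theta_R,\qquad\sigma_R=\big(\chi_R\sigma,\ \theta_RI_d\big).
\end{equation}
The matrix $\sigma_R$ has $d'+d$ columns. The additional noise is fully switched on before the original coefficients begin to be switched off. We denote by $P^R_t$ the semigroup of the equation with coefficients $(b_R,\sigma_R)$.

\medskip\noindent\emph{A lattice chain.} Let $\beta$ be the density of the sum of $2\ell+2$ independent uniform variables on $[-\frac12,\frac12]$. It is an explicit piecewise polynomial. For $N\ge1$ and $\delta=T/N$, we define a Markov chain started at $x$. From the point $z$, draw $\epsilon$ uniformly in $\{-1,1\}^{d'+d}$ and
\begin{equation}\label{chain}
\text{move to }\delta j,\ j\in\zz^d,\text{ with probability }\prod_{i=1}^d\beta\Big(j_i-\frac{z'_i}\delta\Big),
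\quad\text{where }z'=z+\delta b_R(z)+\sqrt\delta\,\sigma_R(z)\epsilon .
\end{equation}
Let $\lambda_{N,R}$ be the law of the chain after $N$ steps. We do not simulate this chain. Its law has finite support, and we compute it by propagating the masses step by step.

\medskip\noindent\emph{Extrapolation and smoothing.} Let $\mathfrak n_i$ be the density of $\mathcal N(0,i^2I_d)$. Set
\[
\overline\lambda_{N,R}=\sum_{i=1}^\ell\frac{(-1)^{\ell-i}\,i^\ell}{i!\,(\ell-i)!}\,\lambda_{iN,R},\qquad
\Phi=\sum_{i=1}^\ell(-1)^{i-1}\binom\ell i\mathfrak n_i,
\]
and
\begin{equation}\label{pn}
p^n_T(x,y)=\int n^d\,\Phi\big(n(y-z)\big)\,\overline\lambda_{n^5,\,n^{1/q}}(dz).
\end{equation}
With one more integer parameter $M$, the scheme reads as follows.

\medskip
\framebox{\textbf{Exact scheme}}
\begin{equation}\label{scheme}
\text{Run the procedure of Lemma \ref{series} with }\quad
H_n(y)=p^n_T(x,y)\mathbf 1_{\{|y|\le n\}},\quad B=Mw(x)^M,\quad a=\ell-2d-3 .
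\end{equation}

\begin{theorem}\label{main}
Let $\gamma\ge1$ be an integer and $\ell=\gamma(10d+5)+2d+4$. Let $b$ and $\sigma$ be $C^\infty$. Suppose that, for an integer $L$ and constants $(K_j)_{j\ge0}$, the following three assumptions hold:
\begin{itemize}
\item[\hyp1] $|\partial^\alpha b|+|\partial^\alpha\sigma|+|\partial^\alpha w|\le K_{|\alpha|}\,w$ on $\rr^d$ for every multi-index $\alpha$;
\item[\hyp2] the solutions do not explode, and $\ee\big[\sup_{t\le T}w(Z^z_t)^j\big]\le K_j\,w(z)^{K_j}$ for all $z\in\rr^d$ and $j\ge1$;
\item[\hyp3] $\Lambda_L(z)\ge K_0^{-1}w(z)^{-L}$ for all $z\in\rr^d$.
\end{itemize}
Alternatively, take $w(z)=\sqrt{1+|z|^2}$ and suppose only that
\begin{itemize}
\item[\hyp4] the derivatives of $b$ and $\sigma$ of order $j\ge1$ are bounded by $K_j$, and at the starting point $|x|+|b(x)|+|\sigma(x)|\le K_0$ and $\Lambda_L(x)\ge1/K_0$.
\end{itemize}
Then there are integers $q$ and $M$ for which the Exact scheme stops almost surely and returns a random variable with the law of $Z^x_T$. Its cost satisfies
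\[
\ee\big[\mathrm{cost}^\gamma\big]\le C\,w(x)^C .
\]
The numbers $q$, $M$ and $C$ depend only on $\gamma,d,d',L,T$ and $K_0,\dots,K_J$, where $J$ depends only on $\gamma,d,d',L$.
\end{theorem}

Thus one program, with two integer parameters, is exact for every equation satisfying the given bounds. The proof uses two lemmas, which are proved in the appendix. Both are stated under either set of assumptions. Their constants do not depend on $x$, $R$, $N$ or $\varphi\in C^\infty_b$, and depend on the equation only through $d,d',L,T$ and finitely many $K_j$.

\begin{lemma}\label{lemtrunc}
For every $k\ge1$ there are $C$ and an integer $q_k=q_k(d,d',L)$ such that, for all $R\ge1$,
\begin{itemize}
\item[(a)] $\|b_R\|_{C^k}+\|\sigma_R\|_{C^k}\le CR$;
\item[(b)] $\|P^R_t\varphi\|_{C^k}\le CR^{q_k}\|\varphi\|_{C^k}$ for $0\le t\le T$;
\item[(c)] $|P_T\varphi(x)-P^R_T\varphi(x)|\le Cw(x)^CR^{-k}\|\varphi\|_\infty$;
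\item[(d)] $Z^x_T$ has a density $p_T(x,\cdot)$, and $\|p_T(x,\cdot)\|_{C^k}+\sup_yw(y)^kp_T(x,y)\le Cw(x)^C$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lemlattice}
There are $C$ and an integer $q=q(d,d',L,\ell)\ge1$ such that, for all $N,R\ge1$,
\[
\Big|\int\varphi\,d\overline\lambda_{N,R}-P^R_T\varphi(x)\Big|\le CR^qN^{-\ell}\|\varphi\|_{C^{4\ell}} .
\]
If $R\le\sqrt N$, the atoms of $\overline\lambda_{N,R}$ and their masses can be computed at cost $CN^{2d+1}$.
\end{lemma}

\begin{remark}
Assumptions \hyp1--\hyp3 allow coefficients of polynomial or exponential growth and impose nothing on the derivatives of the flow. If $b$ and $\sigma$ are polynomials, \hyp1 holds with $w$ a power of $1+|z|^2$, and \hyp3 follows from H\"ormander's condition at every point. Indeed, the algebraic sets $\{\Lambda_L=0\}$ decrease to the empty set, so one of them is empty. The continuous semialgebraic function $1/\Lambda_L$ then has polynomial growth \cite[Section 2.6]{BCR}, and we may increase $L$ to obtain \hyp3.
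\end{remark}

\begin{proof}[Proof of the theorem]
Take $q$ from Lemma \ref{lemlattice}. Let $N=n^5$ and $R=n^{1/q}$, so that $R\le\sqrt N$. The function $\varphi_y(z)=n^d\Phi(n(y-z))$ satisfies $\|\varphi_y\|_{C^k}\le Cn^{d+k}$. We split the error in \eqref{pn} into three terms. By Lemma \ref{lemlattice},
\[
\big|p^n_T(x,y)-P^R_T\varphi_y(x)\big|\le Cn\cdot n^{-5\ell}\cdot n^{d+4\ell}=Cn^{d+1-\ell}.
\]
By Lemma \ref{lemtrunc}(c) with $k=q\ell$,
\[
\big|P^R_T\varphi_y(x)-P_T\varphi_y(x)\big|\le Cw(x)^Cn^{d-\ell}.
\]
Finally, if $G$ is a standard Gaussian vector,
\[
p_T(x,y)-P_T\varphi_y(x)=\ee\Big[\sum_{i=0}^\ell(-1)^i\binom\ell i\,p_T\Big(x,y-\frac{iG}n\Big)\Big].
\]
The sum is a finite difference of order $\ell$. By Lemma \ref{lemtrunc}(d), its expectation is at most $Cw(x)^Cn^{-\ell}$ in absolute value. Altogether,
\begin{equation}\label{densapprox}
\sup_y\big|p^n_T(x,y)-p_T(x,y)\big|\le Cw(x)^Cn^{d+1-\ell}.
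\end{equation}

Let $H=p_T(x,\cdot)$ and recall that $1/g(y)\le C(1+|y|)^{d+1}$. For $|y|\le n$, \eqref{densapprox} gives
\[
|H_n(y)-H(y)|\le Cw(x)^Cn^{2d+2-\ell}g(y).
\]
For all $y$, Lemma \ref{lemtrunc}(d) gives $H(y)\le Cw(x)^C(1+|y|)^{d+1-\ell}g(y)$. This bounds $H/g$ everywhere. It also bounds the error for $|y|>n$, where $H_n(y)=0$. For $M$ large enough, the two inequalities of Lemma \ref{series} therefore hold with $B=Mw(x)^M$ and $a=\ell-2d-3$.

By Lemma \ref{lemlattice}, one evaluation of $H_n$ costs at most $Cn^c$ with $c=10d+5$. Since $a=c\gamma+1$ and $I=1$, Lemma \ref{series} applies. Each lemma has been used only for indices bounded in terms of $\gamma,d,d',L$, which gives the last assertion.
\end{proof}

\begin{remark}
The decisive point is that $c$ does not depend on $\ell$, while $a$ grows with $\ell$. This is the purpose of the rounding in \eqref{chain}. Its moments up to order $2\ell+1$ do not depend on the rounded point, so the extrapolation removes the rounding error together with the time discretization error. The mesh can then remain equal to the time step at every order.
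\end{remark}

The same approximations give several dates, as required for discretely monitored options, and also bridges.

\begin{corollary}\label{skel}
Assume \hyp1--\hyp3 and let $\gamma\ge1$.
\begin{itemize}
\item[(i)] For any dates $0<t_1<\dots<t_k\le T$, the vector $(Z^x_{t_1},\dots,Z^x_{t_k})$ can be simulated exactly at a cost in $L^\gamma$.
\item[(ii)] Let $0<t<T$ and $p_T(x,z)>0$. The law of $Z^x_t$ given $Z^x_T=z$ can be simulated exactly at a cost whose $L^\gamma$ norm is at most $C/p_T(x,z)$, where $C$ does not depend on $z$.
\end{itemize}
\end{corollary}

\begin{proof}
We may suppose that $\gamma$ is an integer. For (i), apply the scheme on each interval, starting from the previous output. The bounds $Cw(Z^x_{t_i})^C$ on the conditional moments of the costs are integrable by \hyp2.

For (ii), let $H(y)=p_t(x,y)p_{T-t}(y,z)$. By \eqref{densapprox} and Lemma \ref{lemtrunc}(d), there is $Q\ge1$ such that
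\[
p_{T-t}(y,z)\le Cw(y)^Q,\qquad|p^n_{T-t}(y,z)-p_{T-t}(y,z)|\le Cw(y)^Qn^{d+1-\ell}.
\]
The Chapman--Kolmogorov identity $\int H=p_T(x,z)$ holds for every $z$, because both sides are continuous in $z$ by dominated convergence. Set
\[
H_n(y)=p^n_t(x,y)\,p^n_{T-t}(y,z)\,\mathbf 1_{\{w(y)^Q\le n\}} .
\]
Where the indicator equals $1$, we have $|y|\le n$ and $|H_n-H|\le Cn^{d+2-\ell}\le Cn^{-a}g$. Moreover, for every $j$, Lemma \ref{lemtrunc}(d) gives $H\le Cw^{-j}g$ on $\rr^d$. Taking $j\ge Qa$ bounds the error elsewhere, and also bounds $H/g$. The cost of $H_n$ is at most $Cn^{10d+5}$, and Lemma \ref{series} applies.
\end{proof}

\subsection{Volatility driven by an Ornstein--Uhlenbeck process}

Let $\mathcal E$ be the algebra of finite sums of functions $y^je^{\omega y}$, with $j\ge0$ an integer and $\omega\in\rr$. It contains the function $f$ of each model listed in the introduction.

\begin{proposition}\label{propSV}
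Let $f\in\mathcal E$, $\gamma\ge1$ and $0<t_1<\dots<t_k\le T$.
\begin{itemize}
\item[(i)] In the model \eqref{SV}, for every $\rho\in[-1,1]$, the vector $(S_{t_i},Y_{t_i},v_{t_i})_{1\le i\le k}$ can be simulated exactly at a cost in $L^\gamma$.
\item[(ii)] Suppose that $|\rho|<1$ and $f\not\equiv0$. Replace the volatility $f(Y_t)$ by $\varsigma(X_t)f(Y_t)$, where $X=\log S$, $\varsigma\in C^\infty_b$ and $\inf\varsigma>0$. In this local-stochastic volatility model, $(S_{t_i},Y_{t_i})_{1\le i\le k}$ can be simulated exactly at a cost in $L^\gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The functions $h$ and $f^2$ belong to $\mathcal E$. Their derivatives therefore solve a common homogeneous linear differential equation with constant coefficients and real characteristic roots, of some order $n\ge1$. Let $e_1,\dots,e_n\in\mathcal E$ be primitives of a basis of its solutions. Then $h$ and $f^2$ are linear combinations of $1,e_1,\dots,e_n$. It follows that $m_t$ and $v_t$ are known affine functions of
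\[
Z_t=\Big(Y_t,\int_0^te_1(Y_s)\,ds,\dots,\int_0^te_n(Y_s)\,ds\Big).
\]
This is a diffusion with $V_1=\nu\partial_y$ and $V_0=(\mu-\kappa y)\partial_y+\sum_ie_i(y)\partial_{z_i}$. Take
\[
w(y,z)=\sqrt{1+y^2+|z|^2}+\cosh(cy)
\]
with $c$ large. Then \hyp1 holds. For the process started at $(y,z)$, we have $\sup_{t\le T}|Y_t|\le C|y|+C+C\sup_{t\le T}|W_t|$, and the other coordinates are bounded by $|z|+C\sup_{t\le T}\cosh(cY_t)$. This gives \hyp2.

For $1\le j\le n$, the field obtained from $V_0$ by $j$ brackets with $V_1$ has $z$-components $\pm\nu^je_i^{(j)}(y)$. The determinant of $V_1$ and these $n$ fields is thus a nonzero multiple of the Wronskian of $e_1',\dots,e_n'$. By Liouville's formula, it equals $c'e^{\omega y}$ for some $c'\ne0$ and $\omega\in\rr$. If $c\ge|\omega|$, its modulus is at least $1/(Cw)$, while the entries of the matrix are at most $Cw$. The smallest singular value is then at least $w^{-n-1}/C$, and \hyp3 holds with $L=2n+2$.

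Corollary \ref{skel} gives exact samples of $(Y_{t_i},m_{t_i},v_{t_i})_{i\le k}$. Given $Y$, the increments of the stochastic integral in \eqref{JSrep} are independent centered Gaussian variables with variances $v_{t_i}-v_{t_{i-1}}$, where $t_0=0$. This completes the simulation of $X$.

(ii) Take $Z=(X,Y)$ and $w(x,y)=\sqrt{1+x^2+y^2}+\cosh(cy)$. Assumptions \hyp1 and \hyp2 follow as above, using the Burkholder--Davis--Gundy inequality for $X$. With $D=\varsigma(x)\partial_x$, we have
\[
V_1=\rho f(y)D+\nu\partial_y,\qquad V_2=\sqrt{1-\rho^2}\,f(y)D .
\]
The field obtained from $V_2$ by $j$ brackets with $V_1$ is $\sqrt{1-\rho^2}\,\nu^jf^{(j)}(y)D$. For some $n$, the vector $(f,f',\dots,f^{(n)})$ is a nonzero solution of a linear system with constant coefficients, so its norm is at least $e^{-C|y|}/C$. At each point, $V_1$ and one of these fields therefore have a determinant of modulus at least $1/(Cw)$, provided that $c$ is large. This gives \hyp3, and Corollary \ref{skel} applies.
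\end{proof}

\section{Necessity of H\"ormander's condition}

A particular degenerate equation may be easy to simulate because it has an explicit solution. The meaningful question concerns methods which learn the coefficients by evaluating them. We call \emph{sampler} any measurable rule which, from a random seed and the answers received so far, either chooses a new point or stops and returns an element of $\rr^d$. At each chosen point, it receives the values of the coefficients and, if it wishes, of all their derivatives. Other computations are free. A sampler is \emph{exact} for an equation if it stops almost surely and its output has the law of $Z^x_T$.

Throughout this section, $b$ and $\sigma$ are $C^\infty$, their derivatives of order at least one are bounded, and $(b(x),\sigma(x))\ne(0,0)$. The last condition only excludes the constant solution. Appending $d$ zero columns to $\sigma$ does not change the law. A \emph{neighborhood} of the equation is, for some $k$ and $\varepsilon>0$, the set of coefficients
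\[
\big(b+\tilde b,\ (\sigma,0)+\tilde\sigma\big),\qquad\tilde b,\tilde\sigma\in C^\infty_b,\quad\|\tilde b\|_{C^k}+\|\tilde\sigma\|_{C^k}\le\varepsilon .
\]

\begin{theorem}\label{conv}
If some sampler is exact on a neighborhood of the equation, then $Z^x_T$ has a density.
\end{theorem}

\begin{proof}
Suppose that $\pp(Z^x_T\in A)=c>0$ for a Borel set $A$ of Lebesgue measure zero. Run the sampler on the unperturbed equation. Let $E_\delta$ be the event that it chooses a point of $U_\delta=\{z:0<|z-x|<\delta\}$. It chooses finitely many points, so $\pp(E_\delta)\to0$ as $\delta\to0$. Fix $\delta$ such that $\pp(E_\delta)<c$.

Let $\psi$ be a smooth function which is positive on $U_\delta$ and vanishes, with all its derivatives, outside $U_\delta$. After multiplying $\psi$ by a small constant, the coefficients $(b,(\sigma,\psi I_d))$ belong to the neighborhood. With the same seed, the runs on the two equations coincide outside $E_\delta$. The solution $\tilde Z$ of the perturbed equation therefore satisfies
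\[
\pp(\tilde Z_T\in A)\ge c-\pp(E_\delta)>0 .
\]

On the other hand, $\tilde Z$ is almost surely not constant on $[0,T]$, since $(b(x),\sigma(x))\ne(0,0)$. By continuity, it spends a positive time in $U_\delta$. If $\mathcal J$ denotes the invertible Jacobian of its flow, the Malliavin matrix of $\tilde Z_T$ is bounded below by
\[
\int_0^T\psi^2(\tilde Z_s)\,(\mathcal J_T\mathcal J_s^{-1})(\mathcal J_T\mathcal J_s^{-1})^*\,ds,
\]
and is thus almost surely invertible. By the Bouleau--Hirsch criterion \cite[Theorem 2.1.2]{Nu}, $\tilde Z_T$ has a density. This is a contradiction.
\end{proof}

For analytic coefficients, the two theorems give a complete answer.

\begin{corollary}\label{iff}
Suppose in addition that $b$ and $\sigma$ are real analytic. The following are equivalent:
\begin{itemize}
\item[(i)] H\"ormander's condition holds at $x$;
\item[(ii)] for every $\gamma\ge1$, some sampler is exact on a neighborhood of the equation, with a cost bounded in $L^\gamma$ on this neighborhood;
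\item[(iii)] some sampler is exact on a neighborhood of the equation.
\end{itemize}
\end{corollary}

\begin{proof}
Under (i), the constants $K_0,\dots,K_J$ of \hyp4 can be chosen uniformly on a neighborhood, since $\Lambda_L(x)$ depends continuously on finitely many derivatives at $x$. Theorem \ref{main} then gives (ii), which implies (iii).

Suppose that (i) fails. The Lie algebra generated on $\rr^{1+d}$ by $\partial_t+V_0,V_1,\dots,V_{d'}$ then has rank at most $d$ at $(0,x)$. By Nagano's theorem \cite{Na}, a Lie algebra of analytic vector fields has a maximal integral manifold through each point. Let $\mathcal M$ be the one through $(0,x)$. It is injectively immersed, it has dimension at most $d$, and it contains the integral curve of $\partial_t+V_0$ issued from $(0,x)$.

A relatively compact open neighborhood $\mathcal M'$ in $\mathcal M$ of the part $0\le t\le T$ of this curve is an embedded submanifold. Hence it is closed in some open set $O\subset\rr^{1+d}$. The vector fields are tangent to $\mathcal M'$, so $(t,Z^x_t)$ stays in $\mathcal M'$ until it leaves $O$. By the support theorem \cite{SV}, with positive probability this process stays uniformly close to the curve, and so in $O$, up to time $T$. The coordinate $t$ is a submersion on $\mathcal M'$. The slice $\mathcal M'\cap\{t=T\}$ therefore has dimension at most $d-1$, and $Z^x_T$ has no density. By Theorem \ref{conv}, (iii) fails.
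\end{proof}

\section{Analysis of the computational cost}

\subsection{Comparison with discretization schemes}

By Proposition \ref{propSV}, plain Monte Carlo prices any square integrable payoff depending on finitely many dates without bias. It reaches root-mean-square error $\varepsilon$ at expected cost $O(\varepsilon^{-2})$. This is the order obtained in \cite{JS} by multilevel Monte Carlo for Lipschitz payoffs when their scheme has order one. Here no regularity of the payoff is needed, and nothing is lost at the zeros of the volatility.

This comparison concerns orders only. The integers $q$ and $M$ come from a priori estimates which we have not evaluated numerically, and we report no experiments. We do not claim that the scheme competes with those of \cite{JS} at the accuracies used in practice.

\subsection{Dependence on the dimension}

Our lattice has a size exponential in $d$. The following example shows that a rapid growth cannot be avoided under H\"ormander's condition when only a fixed number of derivatives is controlled. For $d\ge3$ and $\psi\in C^\infty_c(\rr)$, consider the system started at $0$,
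\begin{equation}\label{kolm}
dZ^1_t=dW_t,\qquad dZ^i_t=Z^{i-1}_t\,dt\quad(2\le i<d),\qquad dZ^d_t=\big(Z^{d-1}_t+\psi(Z^1_t)\big)\,dt .
\end{equation}
Up to signs, $\mathcal V_d$ contains $\partial_1,\ \partial_2+\psi'\partial_d,\ \partial_3,\dots,\partial_d$. Hence $\Lambda_d\ge\frac13$ whenever $|\psi'|\le1$.

\begin{proposition}\label{dim}
Let $T=1$ and $k\ge1$. There is $c_k>0$ with the following property for all large $d$. Any sampler which is exact for \eqref{kolm} whenever $\|\psi\|_{C^k}\le1$ makes on average at least $c_k\big((d-1)!\big)^{1/(k+1)}$ evaluations when $\psi=0$.
\end{proposition}

\begin{proof}
We have
\[
Z^d_1=\zeta+\int_0^1\psi(W_t)\,dt,\qquad\zeta=\int_0^1\frac{(1-s)^{d-1}}{(d-1)!}\,dW_s,\qquad\ee|\zeta|\le\frac1{(d-1)!}.
\]
For $1\le j\le N$, choose $\psi_j\ge0$ supported in $I_j=(\frac{j-1}N,\frac jN)$, with $\|\psi_j\|_{C^k}\le1$ and $\psi_j\ge N^{-k}/C$ on the middle third of $I_j$. The time spent by $W$ in this middle third before time $1$ has mean at least $1/(CN)$ and second moment at most $C/N^2$. By the Paley--Zygmund inequality, there is $c>0$, depending only on $k$, such that
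\[
\pp\Big(\int_0^1\psi_j(W_t)\,dt\ge2\tau\Big)\ge3c,\qquad\text{where }\tau=cN^{-k-1}.
\]
Take $N=\big\lfloor(c^2(d-1)!)^{1/(k+1)}\big\rfloor$, so that $\pp(|\zeta|\ge\tau)\le c$. Then $\pp(Z^d_1\ge\tau)$ is at most $c$ for $\psi=0$ and at least $2c$ for $\psi=\psi_j$. With the same seed, the two runs coincide unless the run for $\psi=0$ chooses a point whose first coordinate is in $I_j$. This event therefore has probability at least $c$. Summing over the disjoint intervals $I_j$ gives at least $cN$ evaluations on average.
\end{proof}

This lower bound does not match Theorem \ref{main}, where the number $J$ of controlled derivatives grows with $d$.

\section{Conclusion}

Smooth hypoelliptic diffusions can be simulated exactly in finite expected time, under growth conditions which cover the usual stochastic volatility models driven by an Ornstein--Uhlenbeck process. For analytic coefficients with bounded derivatives, H\"ormander's condition marks precisely the limit of what a sampler can do on a neighborhood of a given equation.

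Three questions are not settled here. Square-root coefficients, as in the Heston model, do not satisfy our smoothness assumptions. Continuously monitored extrema are not covered. Finally, Proposition \ref{dim} uses brackets of length $d$, and we do not know whether the cost can be made polynomial in the dimension when their length is bounded.

\section{Appendix}

\subsection{Classical estimates}

We recall the two facts about stochastic flows that we use.

\begin{lemma}\label{KSlem}
Let $b$ and $\sigma$ be $C^\infty$, with derivatives of order $j\ge1$ bounded by $K_j$. Let $k\ge1$ and $\varphi\in C^\infty_b$. Then
\begin{equation}\label{flow}
\sup_{t\le T}\|P_t\varphi\|_{C^k}\le C\|\varphi\|_{C^k}.
\end{equation}
If moreover $|b(x)|+|\sigma(x)|\le K_0$ and $\Lambda_L(x)>0$, then for $|\alpha|\le k$,
\begin{equation}\label{smooth}
|P_T(\partial^\alpha\varphi)(x)|+|\partial^\alpha(P_T\varphi)(x)|\le C\Lambda_L(x)^{-q}\|\varphi\|_\infty .
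\end{equation}
The constant $C$ depends only on $d,d',L,k,T$ and finitely many $K_j$. The number of these and the exponent $q$ depend only on $d,d',L,k$.
\end{lemma}

\begin{proof}
The derivatives of the flow have moments of all orders, bounded uniformly in the starting point \cite[Chapter 4]{Ku}. This gives \eqref{flow}. For \eqref{smooth}, translate $x$ to the origin. By Kusuoka and Stroock \cite[Theorem 2.17 and Corollary 3.25]{KS}, the Malliavin matrix $\Gamma$ of $Z^x_T$ satisfies, for every $j$,
\[
\ee\big[(\det\Gamma)^{-j}\big]\le C\Lambda_L(x)^{-q},
\]
where $q$ is independent of the coefficients and $C$ depends on them only through finitely many of the bounds $K_i$. Both terms in \eqref{smooth} are sums of expectations $\ee[\partial^{\alpha'}\varphi(Z^x_T)\,G]$, where $|\alpha'|\le k$ and $G$ is a polynomial in the derivatives of the flow. The Malliavin--Sobolev norms of $G$ and $Z^x_T$ are bounded in terms of the $K_i$. The integration by parts formula and the bound on its weights \cite[Proposition 2.1.4]{Nu} then give \eqref{smooth}.
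\end{proof}

\subsection{Proof of Lemma \ref{lemtrunc}}

Assumption \hyp4 implies \hyp1 and \hyp2, with other constants. We may therefore use these two assumptions in both cases.

\medskip\noindent(a) By \hyp1, the derivatives of $\chi_R$ and $\theta_R$ are bounded uniformly in $R$. On the support of $\chi_R$ we have $w\le6R$, so $b$, $\sigma$ and their derivatives are $O(R)$ there.

\medskip\noindent(c) The coefficients $(b_R,\sigma_R)$ and $(b,(\sigma,0))$ agree on $\{w\le R\}$. When driven by the same Brownian motion, the two solutions coincide until $w(Z^x_t)$ reaches $R$. Hence
\[
|P_T\varphi(x)-P^R_T\varphi(x)|\le2\|\varphi\|_\infty\,\pp\Big(\sup_{t\le T}w(Z^x_t)\ge R\Big),
\]
and we conclude by \hyp2 and Markov's inequality.

\medskip\noindent(b) Under \hyp4, the derivatives of $\chi_R$ and $\theta_R$ of order $j\ge1$ are $O(R^{-j})$. The derivatives of $b_R$ and $\sigma_R$ of order at least one are then bounded uniformly in $R$, and \eqref{flow} applies.

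Assume now \hyp3. The term $\frac12\theta_R\nabla\theta_R$ in \eqref{trunc} is the It\^o correction of the additional fields $\theta_R\partial_i$. On the open set $\{w<3R\}$, the truncated equation thus has the Stratonovich drift $V_0$, and its diffusion fields include $V_1,\dots,V_{d'}$. On $\{w\ge2R\}$, its diffusion fields include $\partial_1,\dots,\partial_d$. Its function $\Lambda_L$ is therefore at least $R^{-L}/C$ everywhere.

Slow down time by the factor $R^2$. The coefficients become $b_R/R^2$ and $\sigma_R/R$, whose $C^k$ norms are bounded uniformly in $R$ by (a). Each bracket in $\mathcal V_L$ is multiplied by a factor at least $R^{-2L}$, so the new function $\Lambda_L$ is at least $R^{-5L}/C$. Apply Lemma \ref{KSlem} to this equation and put $t_R=T/R^2$. We obtain $\|P^R_t\varphi\|_{C^k}\le C\|\varphi\|_{C^k}$ for $t\le t_R$ and, for some integer $q_k\ge1$,
\begin{equation}\label{smoothR}
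\|P^R_{t_R}(\partial^\alpha\varphi)\|_\infty+\|\partial^\alpha P^R_{t_R}\varphi\|_\infty\le CR^{q_k}\|\varphi\|_\infty,\qquad|\alpha|\le k .
\end{equation}
For $t>t_R$, write $P^R_t\varphi=P^R_{t_R}(P^R_{t-t_R}\varphi)$ and use \eqref{smoothR} with $\|P^R_{t-t_R}\varphi\|_\infty\le\|\varphi\|_\infty$.

\medskip\noindent(d) Let $\varphi_u(z)=e^{\mathrm i\langle u,z\rangle}$ with $|u|\ge1$. We claim that, for every $k$,
\begin{equation}\label{fourier}
|P_T\varphi_u(x)|\le Cw(x)^C|u|^{1-k}.
\end{equation}
Under \hyp4, this follows from \eqref{smooth}. Under \hyp3, \eqref{smoothR} gives
\[
\|P^R_T\varphi_u\|_\infty\le\|P^R_{t_R}\varphi_u\|_\infty\le CR^{q_k}|u|^{-k}.
\]
Choosing $R=|u|^{1/q_k}$ and using (c) with the exponent $kq_k$ gives \eqref{fourier}. By Fourier inversion, $Z^x_T$ has a density with $\|p_T(x,\cdot)\|_{C^k}\le Cw(x)^C$ for every $k$.

It remains to prove the decay. Let $A=Cw(x)^C\ge1$ bound the density and its Lipschitz constant, and let $\tau=p_T(x,y)$. The density is at least $\tau/2$ on the ball with center $y$ and radius $\tau/(2A)\le\frac12$. On this ball $w\ge w(y)/C$, because $\nabla\log w$ is bounded. By \hyp2,
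\[
\tau^{d+1}A^{-d}\le C\,\pp\big(w(Z^x_T)\ge w(y)/C\big)\le Cw(x)^Cw(y)^{-k(d+1)},
\]
which is the required bound.\qed

\subsection{Proof of Lemma \ref{lemlattice}}

We write $\lesssim$ for an inequality up to a factor $CR^q$, where $q$ depends only on $d,d',L,\ell$ and on the order of the norms involved.

\medskip\noindent\emph{The rounding.} The Fourier transform of $\beta$ is $\big(\frac{\sin(\omega/2)}{\omega/2}\big)^{2\ell+2}$. It has zeros of order $2\ell+2$ at the nonzero multiples of $2\pi$. By Poisson summation, for every $s\in\rr$,
\[
\sum_{j\in\zz}(j-s)^i\beta(j-s)=\int u^i\beta(u)\,du,\qquad0\le i\le2\ell+1 .
\]
The case $i=0$ shows that \eqref{chain} defines a probability. The increment of the chain from $z$ can be written
\[
\Delta=\delta b_R(z)+\sqrt\delta\,\sigma_R(z)\epsilon+\delta\zeta,\qquad|\zeta_i|\le\ell+1 .
\]
Given $\epsilon$, the vector $\zeta$ is centered, and its moments of degree at most $2\ell+1$ are constants which depend on none of $z,\epsilon,\delta$.

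\medskip\noindent\emph{One step.} Let $\mathcal Q$ be the transition operator of the chain. We have $|\Delta|\le CR\sqrt\delta$. By the symmetry of $\epsilon$, each moment of $\Delta$ of degree $j\le2\ell+1$ is a polynomial in $\delta$ containing only powers $\delta^i$ with $2i\ge j$. Taylor's formula gives, for $0\le n\le\ell$,
\[
\Big\|\mathcal Q\varphi-\sum_{i=0}^n\delta^i\mathcal L_i\varphi\Big\|_\infty\lesssim\delta^{n+1}\|\varphi\|_{C^{2n+2}} .
\]
Here $\mathcal L_0$ is the identity and $\mathcal L_1$ is the generator of $P^R_t$. Each $\mathcal L_i$ is a differential operator of order at most $2i$, independent of $\delta$, whose coefficients are polynomials in $b_R$ and $\sigma_R$.

For a smooth function $u$ on $[0,T]\times\rr^d$, set
\[
|u|_k=\max_{2i+|\alpha|\le k}\|\partial_t^i\partial^\alpha u\|_\infty,\qquad
\mathcal A_i=\sum_{j=0}^i\frac1{j!}\,\partial_t^j\mathcal L_{i-j}.
\]
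In particular $\mathcal A_1=\partial_t+\mathcal L_1$. Expand $u(t+\delta,\cdot)$ in time to order $n$, and apply the preceding estimate to $\partial_t^ju$ at order $n-j$. For $1\le n\le\ell$ and $t\le T-\delta$, we get
\begin{equation}\label{onestep}
\Big\|\mathcal Qu(t+\delta,\cdot)-u(t,\cdot)-\sum_{i=1}^n\delta^i\mathcal A_iu(t,\cdot)\Big\|_\infty\lesssim\delta^{n+1}|u|_{2n+2}.
\end{equation}

\medskip\noindent\emph{The expansion.} Let $u_0(t,\cdot)=P^R_{T-t}\varphi$ and, for $1\le j\le\ell-1$,
\[
u_j(t,\cdot)=\int_t^TP^R_{s-t}\,g_j(s,\cdot)\,ds,\qquad g_j=\sum_{i=2}^{j+1}\mathcal A_iu_{j+1-i}.
\]
These functions do not depend on $\delta$. Since $\mathcal A_1u_0=0$ and $\mathcal A_1u_j=-g_j$, they satisfy
\begin{equation}\label{cancel}
\sum_{i=1}^{j+1}\mathcal A_iu_{j+1-i}=0,\qquad0\le j\le\ell-1 .
\end{equation}
We check by induction on $j$ that
\begin{equation}\label{ujbound}
|u_j|_k\lesssim\|\varphi\|_{C^{k+4j}}\quad\text{for every }k .
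\end{equation}
The induction hypothesis and Lemma \ref{lemtrunc}(a) give $|g_j|_k\lesssim\|\varphi\|_{C^{k+4j}}$, because $2i+4(j+1-i)\le4j$ for $i\ge2$. Lemma \ref{lemtrunc}(b) then bounds the space derivatives of $u_j$, and the equation $\partial_tu_j=-\mathcal L_1u_j-g_j$ bounds its time derivatives. The case $j=0$ is treated in the same way with $g_0=0$.

Let $u=\sum_{j=0}^{\ell-1}\delta^ju_j$ and apply \eqref{onestep} to $u_j$ with $n=\ell-j$. The terms of order at most $\ell$ in $\delta$ cancel by \eqref{cancel}. Since $2(\ell-j)+2+4j\le4\ell$ for $j\le\ell-1$, \eqref{ujbound} yields
\[
\|\mathcal Qu(t+\delta,\cdot)-u(t,\cdot)\|_\infty\lesssim\delta^{\ell+1}\|\varphi\|_{C^{4\ell}} .
\]
Summing along the $N$ steps of the chain and using $u(T,\cdot)=\varphi$, we obtain
\[
\Big|\int\varphi\,d\lambda_{N,R}-\sum_{j=0}^{\ell-1}\Big(\frac TN\Big)^ju_j(0,x)\Big|\lesssim N^{-\ell}\|\varphi\|_{C^{4\ell}} .
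\]
The weights $c_i$ in the definition of $\overline\lambda_{N,R}$ satisfy
\[
\sum_{i=1}^\ell c_i\,i^{-j}=\frac1{\ell!}\sum_{i=0}^\ell(-1)^{\ell-i}\binom\ell i\,i^{\ell-j},\qquad0\le j\le\ell-1 .
\]
The right-hand side equals $1$ for $j=0$ and $0$ for $1\le j\le\ell-1$. After extrapolation, only $u_0(0,x)=P^R_T\varphi(x)$ remains, which proves the error bound.

\medskip\noindent\emph{The cost.} During its $N$ steps, the chain stays within distance $CR\sqrt N$ of $x$. If $R\le\sqrt N$, it can therefore occupy at most $CN^{2d}$ points of $\delta\zz^d$. Each point requires one evaluation of the coefficients and sends its mass to a bounded number of points. Hence $\lambda_{N,R}$ is computed at cost $CN^{2d+1}$. The same bound holds for the $\ell$ measures which make up $\overline\lambda_{N,R}$.\qed

\end{document}
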